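\documentclass[10pt]{article}
\usepackage[a4paper,hscale=0.7,vscale=0.8]{geometry}
\usepackage{amsmath,amssymb,amsthm,dsfont}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newcommand{\cG}{\mathcal{G}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\one}{\mathds{1}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\ad}{\operatorname{ad}}
\newcommand{\ol}[1]{\overline{#1}}
\renewcommand{\labelenumi}{\roman{enumi})}

\theoremstyle{definition}
\newtheorem{definition}{Definition}[section]
\newtheorem{remark}[definition]{Remark}
\theoremstyle{plain}
\newtheorem{lemma}[definition]{Lemma}
\newtheorem{proposition}[definition]{Proposition}
\newtheorem{theorem}[definition]{Theorem}
\newtheorem*{nntheorem}{Theorem}

\begin{document}

\title{Local Lie groups, \'etale Lie 2-groups and an elementary proof of
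Lie's Third Theorem for locally exponential Lie algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
 Wockel proved that every Mackey-complete locally exponential Lie algebra
 is the Lie algebra of an \'etale Lie 2-group. We give a short proof
 directly from the definitions. The multiplication of a local Lie group is
 extended formally to bracketed words, and two words are declared
 isomorphic if associativity forces them to be equal. Near the identity
 these isomorphisms are translations by central elements, which makes the
 resulting 2-group an \'etale Lie 2-group.

 The proof involves no cocycles, integrals or homotopy groups. It needs
 neither completeness nor an exponential function, and so it applies to
 the Lie algebra of any local Lie group.\\[\baselineskip]
 \textbf{MSC:} 22E65, 22E05, 58H05\\[\baselineskip]
 \textbf{Keywords:} Lie's Third Theorem; local Lie group; \'etale Lie
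 2-group; locally exponential Lie algebra
\end{abstract}

\section*{Introduction}

The aim of this paper is an elementary proof of Lie's Third Theorem for
\'etale Lie 2-groups. A locally convex Lie algebra is called
\emph{integrable} if it comes from a local Lie group and
\emph{enlargeable} if it comes from a Lie group (cf.\ \cite{Nee06}).
Locally exponential Lie algebras, among them all Banach--Lie algebras, are
integrable. Van Est and Korthagen \cite{EK64} discovered that they need
not be enlargeable. Wockel showed that this defect disappears if
associativity is only required up to coherent isomorphism: each
Mackey-complete locally exponential Lie algebra $\fg$ is isomorphic to the
Lie algebra $\cL(\cG)$ of an \'etale Lie 2-group $\cG$
\cite[Thm.\ 6.5]{Woc11}.

The proof in \cite{Woc11} starts from the Lie group structure on the
adjoint group $G_{\ad}$ \cite[Thm.\ IV.3.8]{Nee06}. It integrates an
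invariant 2-form over a system of smooth triangles in this group and
obtains a generalised cocycle, whose coefficients are given by a period
homomorphism on $\pi_2(G_{\ad})$. From the associated 2-group, $\cG$ is
then cut out with the help of an exponential function and of the fact that
the periods are central \cite[Thm.\ VI.1.6]{Nee06}. Later versions of the
theorem use other integrating objects. Wockel and Zhu \cite{WZ16} refine
the method of triangles and obtain \'etale group stacks if the centre is
complemented. Belti\c{t}\u{a} and Pelletier \cite{BP23} integrate
Banach--Lie algebras to H-groups by means of paths and foliations, and
Miyamoto \cite{Miy25} uses periods to integrate certain non-enlargeable
Lie algebras to diffeological groups.

We work with the local Lie group alone. Since completeness and the
exponential function then play no part, we obtain the following stronger
form of Wockel's theorem, with the same notion of Lie 2-group and the same
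functor $\cL$.

\begin{nntheorem}
 A locally convex Lie algebra $\fg$ is isomorphic to $\cL(\cG)$ for some
 \'etale Lie 2-group $\cG$ if and only if it is integrable. In particular,
 such a $\cG$ exists for every locally exponential $\fg$, Mackey-complete
 or not.
\end{nntheorem}

The proof takes three steps. In the first section we turn any
multiplication with unit and inverses into a 2-group. There is at most one
morphism between two objects, so coherence is automatic. In the second
section we apply this to bracketed words in a local Lie group and show
that small elements isomorphic to the unit are central. The reason is that
conjugation takes values in a group of germs, where associativity does
hold. In the third section we label morphisms by these central elements
and read off the smooth structure. The theorem follows in the fourth
section. No result from the literature is needed along the way.

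Several of the underlying ideas are known. Passing from a local group to
words modulo associativity goes back to Mal'cev \cite{Mal41}. Our group
$\pi_0(\cG)$ and our set $N$ are versions of the associative completion
and the set of associators studied by Fernandes and Michiels \cite{FM20}.
That the obstruction to enlargeability lies in the centre is known from
\cite{EK64}. Recording non-associativity by the morphisms of a 2-group is
the idea of \cite{Woc11}, see in particular \cite[Ex.\ 3.4]{Woc11}, and
\'etale equivalence relations also underlie \cite{BP23}. Our contribution
is the observation that the words themselves, before one passes to the
quotient, already form an \'etale Lie 2-group.

\section*{Conventions}

As in \cite{Woc11}, manifolds are Hausdorff and modelled on locally convex
spaces, with no countability condition. We write $\cU_0$ and $\cU_1$ for
the objects and morphisms of a groupoid $\cU$, and $s,t$ for its source
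and target maps. A \emph{monoidal subcategory} is a subcategory that is
itself monoidal with the restricted structure. Thus it contains the unit,
is closed under $\otimes$, and contains the associators of its objects as
isomorphisms.

A \emph{local Lie group} is a manifold $L$ with a point $e$, a smooth map
$x\mapsto x^{-1}$ and a smooth product, defined on an open subset of
$L\times L$, subject to the following rules. We have $ex=xe=x$ and
$xx^{-1}=x^{-1}x=e$ for all $x$. If $xy$, $yz$ and one of $(xy)z$, $x(yz)$
are defined, then so is the other and the two agree. It follows that
$xy=e$ implies $y=x^{-1}$. The Lie algebra of $L$ is $T_eL$ with the
bracket $b(x,y)-b(y,x)$, where $xy=x+y+b(x,y)+\dots$ is the Taylor
expansion of the product in a chart centred at $e$.

\section{2-groups from magmas}

This section is purely algebraic. We use the notion of 2-group from
\cite[Def.\ 3.1]{Woc11}.

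\begin{definition}\label{def:2-group}
 A \emph{2-group} consists of a small groupoid $\cG$, an object $\one$,
 functors $(a,b)\mapsto a\otimes b$ and $a\mapsto\ol{a}$, and natural
 isomorphisms
 $\alpha_{a,b,c}\colon(a\otimes b)\otimes c\to a\otimes(b\otimes c)$
 satisfying the pentagon identity. The equations
 \begin{equation}\label{eqn:unit}
  \ol{\one}=\one,\qquad a\otimes\one=a=\one\otimes a,\qquad
  a\otimes\ol{a}=\one=\ol{a}\otimes a
 \end{equation}
 have to hold for objects and for morphisms. Finally,
 $\alpha_{a,\ol{a},a}$, $\alpha_{\ol{a},a,\ol{a}}$ and all associators
 with an argument $\one$ have to be identities.
\end{definition}

\begin{definition}
 A \emph{magma with inverses} is a set $X$ with an element $\one$, a
 binary operation $\otimes$ and a map $a\mapsto\ol{a}$ satisfying
 \eqref{eqn:unit}. A \emph{congruence} on $X$ is an equivalence relation
 that is compatible with $\otimes$. We denote by $\sim$ the smallest
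 congruence such that
 \begin{equation}\label{eqn:assoc}
  (a\otimes b)\otimes c\sim a\otimes(b\otimes c)
  \quad\text{for all }a,b,c\in X.
 \end{equation}
 Let $\cG_X$ be the groupoid with set of objects $X$ that has exactly one
 morphism $a\to b$ if $a\sim b$, and none otherwise.
\end{definition}

Note that $\pi_0(\cG_X)=X/{\sim}$ is a group, in which the class of
$\ol{a}$ is inverse to the class of $a$.

\begin{lemma}\label{lem:2-group}
 The operations of $X$ turn $\cG_X$ into a 2-group. If $S\subseteq X$
 generates $X$ under $\otimes$, then no proper monoidal subcategory of
 $\cG_X$ contains $S$.
\end{lemma}

\begin{proof}
 The product preserves $\sim$ by definition, and $a\mapsto\ol{a}$ does so
 because it induces the inversion of $X/{\sim}$. Hence both extend
 uniquely to functors. Let $\alpha_{a,b,c}$ be the morphism provided by
 \eqref{eqn:assoc}. Since \eqref{eqn:unit} holds for objects, each of the
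 remaining conditions in Definition \ref{def:2-group} equates two
 morphisms with the same source and the same target. In $\cG_X$ any two
 such morphisms coincide.

 A monoidal subcategory $\cH$ containing $S$ contains all objects. Being
 isomorphic in $\cH$ is then a congruence on $X$ that satisfies
 \eqref{eqn:assoc}. Thus $a\sim b$ implies that $\cH$ contains the
 morphism $a\to b$, and $\cH=\cG_X$.
\end{proof}

\section{Words in a local Lie group}

We now extend the product of a local Lie group $L$, near $e$, to a magma
with inverses. Fix a \emph{connected} open identity neighbourhood
$V=V^{-1}$ such that all products of at most $20$ elements of $V$ are
defined, with any bracketing. By continuity some open identity
neighbourhood $V'$ has the latter property, and we may take the identity
component of $V'\cap V'^{-1}$. Any two bracketings are linked by moves
$(xy)z\leftrightarrow x(yz)$, so these products do not depend on the
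bracketing. No computation in $L$ below involves more than $20$ factors
from $V$, and we therefore omit brackets and cancel as in a group. Put
\[
 U:=V\cdot V,\qquad W:=U\cdot U.
\]
The sets $V\subseteq U\subseteq W$ are stable under inversion. Moreover,
$U$ is open, being the union over $x\in V$ of the open sets
$xV=\{u\in L: x^{-1}u\text{ is defined and lies in }V\}$.

\begin{definition}\label{def:words}
 Let $M$ be the set of bracketed words in $W$. That is, an element of $M$
 is either a letter $w\in W$ or a formal pair $(a|b)$ of shorter words.
 Define an involution of $M$ recursively by $\ol{w}:=w^{-1}$ and
 $\ol{(a|b)}:=(\ol{b}|\ol{a})$. Set $\one:=e$ and
 \begin{equation}\label{eqn:product}
  a\otimes b:=
  \begin{cases}
   ab    &\text{if }a,b\in U\text{ (the product in $L$, a letter)},\\
   b     &\text{if }a=e,\\
   a     &\text{if }b=e,\\
   e     &\text{if }b=\ol{a},\\
   (a|b) &\text{in all other cases.}
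  \end{cases}
 \end{equation}
 Let $X$ be the smallest subset of $M$ that contains $V$ and is closed
 under $\otimes$.
\end{definition}

The first four rules agree where they overlap, and they give
\eqref{eqn:unit}. In each of the five cases we have
$\ol{a\otimes b}=\ol{b}\otimes\ol{a}$, so the involution preserves $X$.
Thus $X$ is a magma with inverses. It contains $U=V\otimes V$ and
$W=U\otimes U$, and with the congruence $\sim$ of $X$ we set
\[
 N:=\{z\in W: z\sim e\}.
\]

\begin{lemma}\label{lem:kernel}
 Let $\Gamma$ be a group and let $\varphi\colon W\to\Gamma$ satisfy
 $\varphi(xy)=\varphi(x)\varphi(y)$ for $x,y\in U$. Then $\varphi(z)=1$
 for all $z\in N$.
\end{lemma}

\begin{proof}
 The assumption gives $\varphi(e)=1$, and it gives
 $\varphi(w^{-1})=\varphi(w)^{-1}$, first for $w\in U$ and then for
 $w\in W=U\cdot U$. Extend $\varphi$ to $M$ by
 $\varphi((a|b)):=\varphi(a)\varphi(b)$. By induction on the length of $a$
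 we have $\varphi(\ol{a})=\varphi(a)^{-1}$. Hence
 $\varphi(a\otimes b)=\varphi(a)\varphi(b)$ in all five cases of
 \eqref{eqn:product}. The relation $\varphi(a)=\varphi(b)$ is therefore a
 congruence on $X$, and it satisfies \eqref{eqn:assoc} because $\Gamma$ is
 associative. So $z\sim e$ implies $\varphi(z)=\varphi(e)=1$.
\end{proof}

Applying this to conjugation is the decisive step.

\begin{lemma}\label{lem:central}
 We have $zx=xz$ for all $z\in N$ and $x\in V$.
\end{lemma}

\begin{proof}
 For $w\in W$ let $\varphi(w)$ be the germ at $e$ of the map $V\to L$,
 $u\mapsto wuw^{-1}$. Then $\varphi(e)=\id$ and
 $\varphi(xy)=\varphi(x)\circ\varphi(y)$ for $x,y\in U$. In particular,
 $\varphi$ takes values in the group of invertible germs of continuous
 maps $(L,e)\to(L,e)$.

 Let $z\in N$. By Lemma \ref{lem:kernel} there is an identity
 neighbourhood $O\subseteq V$ with $zuz^{-1}=u$ for all $u\in O$. The set
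 $C:=\{x\in V: zxz^{-1}=x\}$ contains $e$, and it is closed in $V$ since
 $L$ is Hausdorff. If $x\in C$ and $y\in V$ is so close to $x$ that
 $x^{-1}y\in O$, then
 \[
  zyz^{-1}=(zxz^{-1})\,\bigl(z(x^{-1}y)z^{-1}\bigr)=x\,(x^{-1}y)=y.
 \]
 Thus $C$ is also open, and $C=V$ because $V$ is connected.
\end{proof}

\section{\'Etale Lie 2-groups}

It remains to put a smooth structure on $\cG_X$ near the unit. We first
recall what is required, following \cite[Defs.\ 4.3, 4.8, 5.6 and Rem.\
5.13]{Woc11}.

\begin{definition}\label{def:lie-2-group}
 An \emph{\'etale 2-space} is a groupoid whose objects and morphisms form
 manifolds and whose structure maps are local diffeomorphisms. An
 \emph{\'etale Lie 2-group} is a 2-group $\cG$ together with a full
 subcategory $\cU$ that carries the structure of an \'etale 2-space, such
 that for some full subcategory $\cV\subseteq\cU$ with $\cV_0$ open in
 $\cU_0$
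 \begin{enumerate}
  \item $\one\in\cV_0$, $\ol{\cV}=\cV$ and $\cV\otimes\cV\subseteq\cU$,
  \item multiplication $\cV\times\cV\to\cU$ and inversion $\cV\to\cV$ are
        smooth on objects and on morphisms,
  \item no proper monoidal subcategory of $\cG$ contains $\cV$.
 \end{enumerate}
 For the definition of the Lie algebra, the associator is also understood
 to be smooth near $(\one,\one,\one)$. It is then an identity near this
 point, as the identities form an open subset of $\cU_1$. So $\otimes$
 makes a neighbourhood of $\one$ in $\cU_0$ a local Lie group, and
 $\cL(\cG)$ denotes the Lie algebra of this local Lie group.
\end{definition}

\begin{proposition}\label{prop:etale}
 Let $L$ be a local Lie group, let $X$ be as in Definition \ref{def:words}
 and let $\cU\subseteq\cG_X$ be the full subcategory on $U$. Then
 $(\cG_X,\cU)$ is an \'etale Lie 2-group, and $\cL(\cG_X)$ is the Lie
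 algebra of $L$.
\end{proposition}

\begin{proof}
 By Lemma \ref{lem:2-group}, $\cG_X$ is a 2-group. We regard $\cU_0=U$ as
 an open submanifold of $L$. For $x,y\in U$ we have
 $y\otimes\ol{x}=yx^{-1}\in W$. Since $X/{\sim}$ is a group, $x\sim y$
 holds if and only if $yx^{-1}\in N$. Sending the morphism $x\to y$ to
 $(yx^{-1},x)$ thus gives a bijection
 \[
  \cU_1\cong\{(z,x)\in N\times U: zx\in U\}.
 \]
 We give $N$ the \emph{discrete} topology. Then the right hand side is
 open in $N\times U$, which makes $\cU_1$ a Hausdorff manifold. The
 structure maps of $\cU$ read
 \begin{gather*}
  s(z,x)=x,\qquad t(z,x)=zx,\qquad \id_x=(e,x),\\
  (z,x)^{-1}=(z^{-1},zx),\qquad (z',zx)\circ(z,x)=(z'z,x).
 \end{gather*}
 Here the composable pairs are parametrised by the triples $(z',z,x)$ in
 an open subset of $N\times N\times U$. The maps $s$, $\id$ and $\circ$
 keep the coordinate $x$ and are locally constant in the discrete
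 coordinate, so they are local diffeomorphisms. The map
 $(z,x)\mapsto(z,x)^{-1}$ is a smooth involution, hence a diffeomorphism,
 and $t$ is its composite with $s$. Therefore $\cU$ is an \'etale 2-space.

 Let $\cV$ be the full subcategory on $V$. Condition i) of Definition
 \ref{def:lie-2-group} is clear, and iii) follows from Lemma
 \ref{lem:2-group} since $V$ generates $X$. On objects, the functors in
 ii) are the smooth operations of $L$. For $(z,x),(z',y)\in\cV_1$, Lemma
 \ref{lem:central} gives $(zx)(z'y)=(zz')(xy)$ and
 $(zx)^{-1}=(xz)^{-1}=z^{-1}x^{-1}$. As morphisms are determined by their
 source and target, this means
 \[
  (z,x)\otimes(z',y)=(zz',xy),\qquad \ol{(z,x)}=(z^{-1},x^{-1}).
 \]
 The first components are locally constant and the second ones are smooth,
 which proves ii).

 Finally, for $x,y,u\in V$ both $(x\otimes y)\otimes u$ and
 $x\otimes(y\otimes u)$ equal the letter $xyu$. So
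 $\alpha_{x,y,u}=\id_{xyu}$, which is smooth near $(e,e,e)$. Since
 $\otimes$ agrees on $V\times V$ with the product of $L$, the Lie algebra
 $\cL(\cG_X)$ is that of $L$.
\end{proof}

\section{Lie's Third Theorem}

Local exponentiality is only used to supply a local Lie group.

\begin{definition}
 (cf.\ \cite[Def.\ 6.1]{Woc11}) A locally convex Lie algebra $\fg$ is
 \emph{locally exponential} if some circular convex open zero
 neighbourhood $L\subseteq\fg$ is a local Lie group with unit $0$ whose
 product $*$ has the second order term $b(x,y)=\frac12[x,y]$ and satisfies
 $(\lambda x)*(\mu x)=(\lambda+\mu)x$ for $x\in L$ and
 $|\lambda|,|\mu|,|\lambda+\mu|\leq1$.
\end{definition}

\begin{theorem}\label{thm:main}
 A locally convex Lie algebra $\fg$ is isomorphic to $\cL(\cG)$ for some
 \'etale Lie 2-group $\cG$ if and only if it is integrable. In particular,
 such a $\cG$ exists for every locally exponential $\fg$.
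\end{theorem}

\begin{proof}
 If $\fg$ is the Lie algebra of a local Lie group, then Proposition
 \ref{prop:etale} provides $\cG$. Conversely, $\cL(\cG)$ is by definition
 the Lie algebra of a local Lie group. A locally exponential Lie algebra
 is integrable, since $b(x,y)-b(y,x)=[x,y]$.
\end{proof}

The construction only introduces the morphisms that associativity demands.
As a consequence, it recovers a Lie group whenever $L$ comes from one.

\begin{remark}
 Suppose that $L$ is locally isomorphic to a Lie group $G$. For small $V$
 the local isomorphism restricts to an injective map $W\to G$ to which
 Lemma \ref{lem:kernel} applies, so that $N=\{e\}$. Conversely, if
 $N=\{e\}$, then $\cU$ has only identity morphisms. In this case $U$
 embeds into the group $\pi_0(\cG_X)$, which is generated by $V$, and the
 operations $V\times V\to U$ and $V\to V$ are smooth. By the usual local
 description of Lie groups (cf.\ \cite[Thm.\ II.2.1]{Nee06}), such data
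 determine a Lie group structure on $\pi_0(\cG_X)$ with $V$ as an open
 submanifold. Thus $L$ is locally isomorphic to a Lie group if and only if
 $N=\{e\}$ for some choice of $V$.
\end{remark}

\section{Prospects}

We close with some comments on the scope of the argument.

\begin{remark}[Beyond Local Exponentiality]
 In \cite[Rem.\ 7.3]{Woc11} it is asked whether the theorem extends to Lie
 algebras that are not locally exponential. By Theorem \ref{thm:main} the
 only obstruction is the absence of a local Lie group. This obstruction
 does occur, for instance for complexified Lie algebras of vector fields
 (cf.\ \cite{Lem97}).
\end{remark}

\begin{remark}[Periods]
 The generalised cocycles and central extensions of \cite{Woc11}, and
 their universal property, are of interest apart from Lie's Third Theorem.
 We have neither used nor reproved these results. They also lead to a
 different 2-group, in which the automorphisms of $\one$ form the kernel
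 of the period homomorphism, whereas $\cG_X$ has no non-trivial
 automorphisms. Our proof does not compute $N$. In view of \cite{FM20} one
 expects it to consist of small periods if $\fg$ is a Banach--Lie algebra
 and $V$ is suitably chosen.
\end{remark}

\begin{remark}[Group Stacks]
 The Lie 2-groups of \cite{Woc11}, and hence ours, are smooth near the
 unit only. The group stacks of \cite{WZ16} are globally smooth, and
 Theorem \ref{thm:main} makes no assertion about them. It would be
 interesting to glue translates of $\cU$ to such a stack, and so to remove
 the hypothesis of a complemented centre from \cite{WZ16}.
\end{remark}

\end{document}
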